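\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[equation]{}
\newtheorem{example}[equation]{Example}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}\newcommand{\cV}{\mathcal V}\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}\newcommand{\fs}{\mathfrak s}\newcommand{\ft}{\mathfrak t}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\slo}{sl}\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\coker}{coker}\DeclareMathOperator{\Spec}{Spec}
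\DeclareMathOperator{\Proj}{Proj}\DeclareMathOperator{\Frac}{Frac}

\begin{document}
\title[Milnor fiber boundaries and homology spheres]{The Milnor fiber boundary of a non-isolated surface singularity is never an integral homology sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the boundary of the Milnor fiber of a non-isolated hypersurface singularity in $\C^3$ has non-zero first integral homology. This answers, for surfaces, a question of Siersma and of N\'emethi and Szil\'ard. It follows from a rigidity theorem: if the link of such a singularity is a topological manifold and an integral homology sphere, then the singular locus is irreducible and the vertical monodromy is the identity.
\end{abstract}
\maketitle

\section{Introduction}

\begin{para}\textbf{Motivations, goals and results.}
Let $f:(\C^3,0)\to(\C,0)$ be a reduced holomorphic germ with zero set $V_f$, link $K$ and Milnor fiber $F$. If the singularity is isolated, then $\partial F$ is diffeomorphic to $K$, and integral homology spheres occur in abundance, beginning with the Brieskorn spheres.

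Assume instead that the singular locus $\Sigma=\bigcup_j\Sigma_j$ is a curve. Then $\partial F$ is still a closed oriented $3$-manifold. N\'emethi and Szil\'ard \cite{NS} and Michel and Pichon \cite{MP} proved that it is a plumbed manifold, and \cite{NS} gives an algorithm for its graph. This raises the question of which plumbed manifolds occur. The case of homology spheres goes back to Randell \cite{Ra} and Siersma \cite{Si1}, who found necessary and sufficient conditions in terms of monodromy operators. Whether a germ in three variables can satisfy them is one of the open problems at the end of \cite{NS}; see also \cite[Question 3.21]{Si2}. We show that none can.

\begin{thmA}
If $\dim\Sigma=1$, then $H_1(\partial F,\Z)\neq0$.
\end{thmA}

Thus a germ in three variables whose Milnor fiber is bounded by an integral homology sphere is smooth or has an isolated singularity.

Let $F'_j$ be the Milnor fiber of the transversal plane curve singularity along $\Sigma_j$, and $\mu'_j$ its Milnor number. A turn around $\Sigma_j\setminus0$ induces the \emph{vertical monodromy} $M'_{j,ver}$ on $H_1(F'_j,\Z)$. We consider the following condition, which says that $K$ is a topological manifold and an integral homology sphere:
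\begin{equation}\tag{H}
\text{the normalization $X\to V_f$ is bijective, and $H_1(K,\Z)=0$.}
\end{equation}

\begin{thmB}
Assume \textup{(H)} and $\dim\Sigma=1$. Then $\Sigma$ is irreducible, its vertical monodromy is the identity, and $H_1(\partial F,\Z)\cong\Z^{\mu'}$.
\end{thmB}

N\'emethi and Szil\'ard conjectured that the normalization and the data along $\Sigma$ constrain each other. Theorem B is a constraint of this kind. Its proof passes through the next statement, which covers isolated singularities as well.

\begin{thmC}
Assume \textup{(H)}. Then the maximal ideal of $V_f$ has exactly one Rees valuation. That is, the exceptional curve of its normalized blow up is irreducible.
\end{thmC}
\end{para}

\begin{para}\textbf{Earlier work.}
The manifold $\partial F$ has been computed for many families, for example for suspensions \cite{MPW} and for homogeneous and composed singularities \cite{NS}. These computations produce rational homology spheres, but no integral ones. Normal singularities with integral homology sphere links were studied by Neumann and Wahl \cite{NW}. The special case $K=S^3$ of (H) is the subject of L\^e's conjecture, which predicts that $V_f$ is then an equisingular family of plane branches. Cases of it were proved in \cite{LP,FdB}. Portilla Cuadrado \cite{Po} reduced it to parametrizations of order at most four, and announced a proof of the remaining cases. We do not use these results. Under (H) alone $V_f$ need not be such a family, see Example \ref{ex1}.

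Several of our tools are borrowed. We use valuative trees \cite{FJ,Fa}, the language of clusters of roots \cite{DDMM}, approximate roots \cite{AM} and the inversion formula \cite{Ab}. Proposition \ref{basic} rests on Griffiths' curvature theorem \cite{Gr} for the cyclic covers of Deligne and Mostow \cite{DM}. The form $\phi$ in Lemma \ref{flat} is the Lauricella--Dunkl connection form of \cite{CHL}. Lemmas \ref{flat} and \ref{onepair} are in the spirit of the Lin--Zaidenberg theorem \cite{LZ}.
\end{para}

\begin{para}\textbf{Outline of the proof.}
Under (H) every curve on $X$ has an equation up to leading order. We call such objects virtual functions (Section \ref{s:val}). We project $V_f$ to $\C^2$ and group the sheets into clusters. Hodge theory bounds the oscillation of a function on a cluster by the size $T$ of $f$ on it (Section \ref{s:cl}). Over a divisorial valuation, the passage from a cluster to its parent is a finite map of weighted homogeneous surfaces, and we analyze these maps in Section \ref{s:steps}. Sections \ref{s:reg} and \ref{s:C} prove Theorem C by a minimum principle. In Section \ref{s:B} we walk in the valuative tree from the Rees valuation to $\Sigma$. We show that for the clusters of the transversal singularity, $T$ is a pure power of the virtual equation of $\Sigma$. This gives Theorem B.
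\end{para}

\section{Preliminaries. The homology of $\partial F$}

\begin{lemma}\label{red}
\textup{(a)} If $H_1(\partial F,\Z)=0$, then \textup{(H)} holds.

\textup{(b)} If \textup{(H)} holds, then $H_1(\partial F,\Z)\cong\bigoplus_j\coker(M'_{j,ver}-I)$.
\end{lemma}

\begin{proof}
(a) By the criterion of Randell and Siersma (\cite{Si1}, \cite[\S2.3]{NS}), $\partial F$ is a homology sphere if and only if $K$ has the homology of $S^3$ and $\det(M'_{j,ver}-I)=\pm1$ for all $j$. Let $r$ be the number of boundary circles of $F'_j$. They are permuted by $M'_{j,ver}$ and span a primitive sublattice $\Z^r/\Z$. On it the determinant of $M'_{j,ver}-I$ is $0$ or $\pm r$. So $r=1$, and the normalization is bijective off the origin. Since $K$ is connected, it is bijective.

(b) One obtains $\partial F$ from $K$ by replacing a solid torus around each $K\cap\Sigma_j$ with the mapping torus of the vertical monodromy \cite[\S2.3]{NS}. The first homology of this mapping torus is $\Z\oplus\coker(M'_{j,ver}-I)$. Its boundary maps onto the first summand, with kernel generated by the meridian $\partial F'_j$. Now apply the Mayer--Vietoris sequence.
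\end{proof}

Since $\mu'_j>0$, Theorem A follows from Theorem B. From now on we assume (H).

\section{Valuations and virtual functions}\label{s:val}

\begin{para}\textbf{Valuation spaces.}
Choose generic linear coordinates $(x,y,z)$. Then $f$ is, up to a unit, a Weierstrass polynomial in $z$ whose degree $m\geq2$ is the multiplicity of $f$. Put $\fm=(x,y)$. For a normal germ $Y$ finite over $\C^2$, let $\cV(Y)$ be the compact space of semivaluations $v$ of $\mathcal O_Y$ with $v(\fm)=1$, see \cite{FJ,Fa}. Irreducible curves on $Y$ give ends of $\cV(Y)$. By (H), the space $\cX=\cV(X)$ is a tree. Let $w_0\in\cV(\C^2)$ be the multiplicity valuation. The points over $w_0$ are called \emph{$\cL$-nodes}. Those of $\cX$ are the Rees valuations in Theorem C.

For a divisorial $v$, let $\gr_v$ be the group of initial forms of non-zero meromorphic functions, with degree $\deg=v$. Its part of degree zero is $\C(C_v)^*$ for a smooth projective curve $C_v$. The points $c\in C_v$ are the \emph{directions} at $v$. Extend the order of vanishing $\ord_c$ to $\gr_v$, with rational values, by $\ord_cx=0$. Then
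\begin{equation}\label{sum}
\textstyle\sum_c\ord_ch=0\qquad(h\in\gr_v).
\end{equation}
If $\deg h>0$, the \emph{slope} of $h$ is $\slo_ch=\ord_ch/\deg h$. The ratio $v'(h)/v'(h')$ increases as $v'$ leaves $v$ in the direction $c$ if and only if $\slo_ch>\slo_ch'$. The slopes of $\fm$ are those of $\min\{v'(x),v'(y)\}$. Their sum is negative at an $\cL$-node and zero elsewhere. The functions on valuation spaces that occur below are governed by finitely many linear pieces along a finite subgraph, so their extremes can be taken at divisorial points.

A \emph{monomial} at $c$ is an element of $\gr_v$ modulo the functions on $C_v$ with value $1$ at $c$. Modulo constants, monomials form a lattice $\Lambda_c\cong\Z^2$.
\end{para}

\begin{para}\textbf{Virtual functions.}
A \emph{virtual function} on a subset of $\cX$ is given locally by meromorphic functions $u_k$ with $v(u_k/u_l-1)>0$ on overlaps. It has values $v(u)$, initial forms, and zeros and poles at the ends that correspond to curves. A \emph{unit} is a virtual function without zeros and poles.
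\end{para}

\begin{lemma}[Minimum principle]\label{min}
Let $U\subset\cX$ be open and connected, bounded by finitely many divisorial points. Let $u$ be a unit on $U$ with positive boundary values, and $h$ a virtual function without poles. Assume that $v(h)/v(u)$ has the same limit $r$ at all boundary points. If $h$ has no zero, the ratio is constant. Otherwise it exceeds $r$ on $U$, and $\slo h>\slo u$ in every direction entering $U$. The same holds for $\fm$ in place of $h$, with $\cL$-nodes in place of zeros.
\end{lemma}

\begin{proof}
By \eqref{sum}, a ratio which increases in one direction decreases in another. It is locally constant at an end which is not a zero. So it has no interior minimum unless it is constant, and in the absence of zeros no interior maximum either. Applied to $v(u)+kv(\fm)$ with $k\geq0$, the same argument shows that $v(u)>0$ on $U$.
\end{proof}

In the same way, a unit on $\cX$, or a unit on $U$ with boundary values zero, is constant.

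\begin{lemma}\label{virt}
\textup{(a)} Every divisor on $X$ is the divisor of a virtual function on $\cX$.

\textup{(b)} Let $c$ be a direction at $v$. The units on the component of $\cX\setminus v$ entered by $c$, and the units on its complement, form two infinite cyclic groups modulo constants. Their generators $\sigma_c$ and $t_c$ of positive degree form a basis of $\Lambda_c$.

\textup{(c)} Let $S$ be a finite set of divisorial points. Let $h_v\in\gr_v$ be given for $v\in S$, and a unit $h_U$ on each component $U$ of $\cX\setminus S$. Assume that along each direction from $v$ into $U$ the monomial $h_v/h_U$ is an $n$-th power, and that it is $1$ for almost all directions. Then all $h_v$ and $h_U$ are $n$-th powers.
\end{lemma}

\begin{proof}
(a) The exceptional curve $E$ of a good resolution is a tree of rational curves with unimodular intersection form. So we can add an exceptional divisor to the given one to obtain a line bundle which is trivial on $E$. Choose local equations whose quotients equal $1$ on $E$.

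(b) By (a), every meromorphic function is the product of a unit on one side and a unit on the other. The units on either side are determined up to constants by their degree.

(c) Using (b), multiply the data on the two sides of each exceptional direction by $n$-th powers of units, so that the monomials agree. The result is a unit on $\cX$, hence a constant.
\end{proof}

\section{Clusters. The basic inequality}\label{s:cl}

\begin{para}\textbf{Clusters.}
Let $\widetilde X$ be the Galois closure of $X\to\C^2$, and let $z_1,\dots,z_m$ be the roots of $f$ on it. Each root defines a map $\widetilde X\to X$. Thus $w\in\cV(\widetilde X)$ has images $v_1,\dots,v_m\in\cX$ and $\bar w\in\cV(\C^2)$. A \emph{cluster} at $w$ is a singleton or a set $\fs=\{j:w(z_i-z_j)\geq r\}$. Its \emph{depth} is the least $w(z_i-z_j)$ with $i,j\in\fs$. Its \emph{height} is
\[
N(\fs)=\sum_{j=1}^m\min\{\operatorname{depth}\fs,\ w(z_i-z_j)\}\ \geq m\qquad(i\in\fs).
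\]
Singletons have infinite height. Clusters are nested, so we may speak of \emph{children} and of the \emph{parent}. A virtual function is \emph{constant on} $\fs$ if its initial forms at the $v_i$, $i\in\fs$, agree in $\gr_w$.

Bijectivity of $X\to V_f$ enters as follows. If $z_i=z_j$ along a curve of $\widetilde X$, then the two maps to $X$ agree on this curve. So near the corresponding end, $v_i$ and $v_j$ approach the same end of $\cX$, and every unit is constant on $\{i,j\}$.

Let $w$ be divisorial. The word \emph{conjugate} refers to the decomposition group of $w$, or of a direction at $w$. The invariants of the stabilizer of $\fs$ form a subgroup $\gr_\fs\subset\gr_w$, with a rational curve $C_\fs$. Put $S(\fs)=\{v_i:i\in\fs\}$. For $v\in S(\fs)$ there is a finite map $C_v\to C_\fs$.
\end{para}

\begin{para}\textbf{Subclusters.}
Let $\fp$ be a cluster at a divisorial $w$, with children $a=1,\dots,n$ of sizes $\mu_a$. We now write $z_a$ for the leading part of the roots in the child $a$, measured from a fixed center of $\fp$. Let $G$ be the initial form of $\prod_{j\notin\fp}(z_i-z_j)$, where $i\in\fp$.

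Moving in a direction $c\in C_w$, the children group into clusters according to $\ord_c(z_a-z_b)$. Those with at least two children, including $\fp$ itself, are the \emph{subclusters} of $\fp$ along $c$. For a subcluster $\ft$, let $r_\ft$ be a difference $z_a-z_b$ of least order with $a,b\in\ft$, and put
\[
T_\ft=G\prod_{b\in\ft}r_\ft^{\mu_b}\prod_{b\notin\ft}(z_a-z_b)^{\mu_b}\qquad(a\in\ft).
\]
Then $\deg T_\ft=N(\fp)$, and $T_\ft$ gives the height of $\ft$ along $c$. Suppose that $u_1,\dots,u_n$ are zero or homogeneous of one common degree. Then $\osc_\ft u$ denotes a difference $u_a-u_b$ of least order with $a,b\in\ft$.
\end{para}

\begin{proposition}\label{basic}
Let $\beta>0$ be rational, with $\beta\mu_a<1$ for all $a$. Assume that no polynomial $Q$ of degree at most $\beta\sum\mu_a$ satisfies $Q(z_a)=u_a$ for all $a$. Then
\[
\sum_c\delta_c\leq0,\qquad\text{where}\quad \delta_c=\min_\ft\,\bigl(\ord_c\osc_\ft u-\beta\ord_cT_\ft\bigr).
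\]
\end{proposition}

If $\beta\sum\mu_a<1$, the hypothesis just says that the $u_a$ are not all equal.

\begin{proof}
By \eqref{sum} we may divide by homogeneous elements. So assume that $G=1$ and that $z_a,u_a$ are rational functions on $C_w$. Put $\Phi=\prod(z-z_a)$. Over a dense open subset of $C_w$, consider the bundle of polynomials $P$ of degree less than $n-1-\beta\sum\mu_a$, with the norm
\[
\|P\|^2=\int_\C|P/\Phi|^2\prod|z-z_a|^{2\beta\mu_a}.
\]
It is an eigenbundle of the bundle of holomorphic $1$-forms on a family of cyclic covers of $\PP^1$ \cite[\S2]{DM}. Such a bundle is Griffiths semipositive \cite{Gr}. Hence $\log\|L\|$ is subharmonic for every holomorphic section $L$ of its dual. Take
\[
L(P)=\sum_au_a\operatorname{Res}_{z_a}(P/\Phi).
\]
By Lagrange interpolation, $L=0$ exactly when a polynomial $Q$ as above exists. So $L\neq0$.

Let $s$ be a local parameter at $c$. The total residue of $P/\Phi$ is zero. So, by telescoping, $L(P)$ is a sum over subclusters $\ft$ and their children $\ft'$ of terms $(u_a-u_b)\operatorname{Res}_{\ft'}(P/\Phi)$ with $a,b\in\ft$. Surround $\ft'$ by an annulus of fixed modulus and of radius comparable with $|r_\ft|$. On it $\prod|z-z_a|^{\mu_a}$ is comparable with $|T_\ft|$. The Cauchy--Schwarz inequality bounds the residue by a constant times $\|P\|\,|T_\ft|^{-\beta}$. Therefore $\log\|L\|\leq\delta_c\log|s|+O(1)$. The Laplacian of $\log\|L\|$ is thus at least $\sum\delta_c[c]$, and its total mass is zero.
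\end{proof}

\section{Weighted homogeneous steps}\label{s:steps}

\begin{para}\textbf{Frames.}
A \emph{frame} is a two-dimensional positively graded factorial $\C$-algebra $B$ with $\Proj B\cong\PP^1$. Its homogeneous primes $t_e$ are indexed by $e\in\PP^1$, and $o_e$ denotes the order along $t_e$. One has $\deg t_e=\alpha/a_e$, where the integers $a_e$ are pairwise coprime and almost all equal to $1$. The powers $t_e^{a_e}$ are the members of a two-dimensional space, the \emph{pencil}. If $a_e>1$, we call $e$ and $t_e$ \emph{orbifold}. The pencil and the orbifold primes generate $B$. By Lemma \ref{virt}(b), for each divisorial $v\in\cX$ the elements $t_c\in\gr_v$ are the primes of a frame $B_v$.
\end{para}

\begin{para}\textbf{Steps.}
Let $B$ be a frame, finite of degree $n\geq2$ over a normal graded subring $A$. Let $z_1,\dots,z_n$ be the conjugates of a homogeneous primitive element $z=z_1$ of positive degree. Let $G$ be a rational power of a homogeneous element of $\Frac A$, and write $\deg(Gz^n)=nd>0$.

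Extend $o_e$ to the Galois closure. The \emph{clusters at} $e$ are the subclusters for $o_e$ that contain the index $1$. They form a chain. We define $T_\ft$ as above, with all $\mu_a=1$, and put
\[
\theta_\ft=\frac{o_e(T_\ft)\deg t_e}{nd},\qquad\theta_e=\max_\ft\theta_\ft,\qquad \Delta=G\prod_{b\neq1}(z_1-z_b).
\]
We call $\ft$ \emph{positive} if $\theta_\ft>0$, and we call $e$ \emph{deep} if $\theta_e\geq1$.

Let $n_e$ be the ramification index of $t_e$ over $A$. Along $t_e=0$ there is a homogeneous transversal coordinate $s$ such that $n_e$ of the conjugates are given by $s\mapsto\epsilon s$ with $\epsilon^{n_e}=1$. These are the \emph{inertia conjugates}. Write $\partial_e=\partial/\partial s|_{s=0}$. The above data form a \emph{step} if:
\begin{itemize}
\item[(S1)] every positive cluster consists of inertia conjugates, and hence is a subgroup of them;
\item[(S2)] $o_e(\Delta)\geq0$ and $o_e(T_\ft)\geq|\ft|\,o_e(r_\ft)$ for all $e$ and $\ft$.
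\end{itemize}
They form a \emph{pure step} if (S1) holds and all $\theta_\ft\geq0$. In a pure step we formally replace $z$ by $G^{1/n}z$ and $G$ by $1$. Then all $o_e(r_\ft)\geq0$, and (S2) holds.

Elements of degree zero are series in $s^{a_e}$. So for a positive $\ft$ and a homogeneous $u$,
\begin{equation}\label{gap}
o_e(\osc_\ft u)>o_e(u)\iff|\ft|\text{ divides }o_e(u)\iff o_e(\osc_\ft u)\geq o_e(u)+a_e .
\end{equation}
\end{para}

\begin{lemma}[Descent]\label{desc}
Let $u\in B$ be homogeneous. Then $u\in A$ in each of these cases:
\begin{itemize}
\item[(a)] $\deg u<d$, and $o_e(\osc_\ft u)\deg t_e>\theta_\ft\deg u$ for all positive clusters $\ft$;
\item[(b)] a power of $u$ lies in $A$, and $u$ is fixed by all positive clusters.
\end{itemize}
Moreover, $A$ is a frame.
\end{lemma}

\begin{proof}
On the curve of the Galois closure, $\ord_ch=k_c\,o_e(h)-k'_c\deg h$ with $k_c>0$. By \eqref{sum}, $\sum k'_c>0$. In case (a) take $\beta$ slightly larger than $\deg u/nd$. Then $o_e(\osc_\ft u)\geq\beta o_e(T_\ft)$ for all $\ft$, so $\sum\delta_c>0$. By Proposition \ref{basic} all conjugates of $u$ are equal. In case (b) argue in the same way with the constants $u_a/u_1$ and a small $\beta$.

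The class group of $A$ is killed by $n$. If a homogeneous element of $A$ has divisor divisible by $k$, it equals $u^k$ with $u\in B$, and inertia fixes $u$. By (b), $u\in A$. So the class group is trivial.
\end{proof}

\begin{lemma}\label{deep}
\textup{(a)} If $\theta_\ft\geq1$ for some cluster $\ft$, then $\sum_e\max\{\theta_e,0\}<1+2/|\ft|$. In particular there is at most one deep point, and all $\theta_e<2$.

\textup{(b)} Let $t_e$ be not deep, with $\deg t_e<d$. If it is orbifold, or has a power in $A$, then $t_e\in A$.

\textup{(c)} If $\alpha<d$, there is a deep point $*$, and one of the following holds.
\begin{itemize}
\item[(i)] The pencil and all primes other than $t_*$ lie in $A$.
\item[(ii)] $B=\C[t_*,p]$, where $p\in A$ is the only prime other than $t_*$ with a power in $A$. The map $\Proj B\to\Proj A$ has degree at least $2$, and $p$ is orbifold in $A$. Every other prime of $A$ has degree at least $n\deg t_*$.
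\end{itemize}
\end{lemma}

In case (ii) we call the step \emph{special}.

\begin{proof}
(a) Let $\ft_0$ be the smallest cluster at $e$, and $\ft$ any cluster at $e$. We have $o_e(\Delta)=o_e(T_{\ft_0})-o_e(r_{\ft_0})$ and $o_e(T_{\ft_0}/T_\ft)\geq2o_e(r_{\ft_0}/r_\ft)$. With (S2) this gives
\[
\frac{o_e(\Delta)\deg t_e}{nd}\ \geq\ \frac{\theta_e}{2}+\Bigl(\frac12-\frac1{|\ft|}\Bigr)\theta_\ft .
\]
The left sides are non-negative, and their sum over $e$ is $\deg\Delta/nd<1$.

(b) Apply Lemma \ref{desc}(a). At $e$ its condition holds because $\theta_e<1$. At other points it holds by \eqref{gap} and (a) if $a_e\geq2$. If a power of $t_e$ lies in $A$, the oscillation there is zero.

(c) By \eqref{gap}, members of the pencil satisfy the condition of Lemma \ref{desc}(a) at all points which are not deep. Without a deep point we would get $B=A$. Choose a member which does not vanish at $*$ and whose expansion there has no term $s^{a_*}$. Since $\theta_*<2$, it lies in $A$. By (b), so does its prime $p$. If a further prime other than $t_*$ has a power in $A$, then (b) gives case (i). Otherwise there are no orbifold primes besides $t_*$ and $p$, so $B=\C[t_*,p]$. Then $A=\C[\eta,p]$ with $\eta$ monic of degree $n$ in $t_*$, which gives (ii).
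\end{proof}

In a pure step we call $e$ \emph{singular} if its smallest cluster $\ft_0$ has $o_e(r_{\ft_0})>1$. A deep point with $\deg t_e<d$ is singular, because $o_e(T_{\ft_0})\leq n\,o_e(r_{\ft_0})$.

\begin{lemma}\label{flat}
Let $e$ be a singular point of a pure step, and put $k=|\ft_0|$. Then $\theta_e=1$, and $\partial_eu=0$ for every prime $u$ with $\deg u\neq\deg t_e$. If $k\deg t_e<d$, then $t_e^k\in A$.
\end{lemma}

\begin{proof}
Let $u$ be a prime, with conjugates $u_b$ and mean $\bar u$. Consider
\[
\phi=\sum_{b\neq1}(u_1-u_b)\,d\log(z_1-z_b).
\]
By (S1), this $1$-form is regular on the punctured surface $\Spec B$. Its contraction with the Euler field is $nd(u-\bar u)$. Hence
\[
u^{-1}\Bigl(\phi-\frac{nd}{\deg u}\,d(u-\bar u)\Bigr)
\]
is pulled back from a $1$-form on $\PP^1$ with at most one simple pole. So it vanishes.

Evaluate on $\partial_e$, noting that $\partial_e\bar u=0$. The inertia conjugates contribute
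\[
\partial_eu\cdot\sum_{\epsilon\neq1}(1-\epsilon)\,o_e(z_1-z_\epsilon)=\partial_eu\cdot o_e(T_{\ft_0}),
\]
because the sum of a non-trivial group of roots of unity is zero. Now consider the forms $\sum d\log(z_1-z_b)$ and $\sum u_b\,d\log(z_1-z_b)$, summed over the other conjugates. They are regular. An element of $\ft_0$ changes their coefficients of $ds$ by terms of order at least $o_e(r_{\ft_0})-1>0$. So both vanish on $\partial_e$. We obtain
\[
\bigl(o_e(T_{\ft_0})\deg u-nd\bigr)\,\partial_eu=0 .
\]
Taking $u=t_e$ gives $\theta_e=1$, and the second claim follows.

For the last claim apply Lemma \ref{desc}(a) to $t_e^k$. At $e$, the clusters larger than $\ft_0$ have $\theta_\ft<1$, and for $\ft_0$ we use \eqref{gap}. By Lemma \ref{deep}(a) no other point is singular. So at the other points $o(T_\ft)\leq n$, while the oscillation has order at least $1$.
\end{proof}

\begin{lemma}\label{kummer}
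Consider a special step with $n\deg t_*<d$. If it is pure, or if $a_*\geq2$, then $A=\C[t_*^n,p]$.
\end{lemma}

\begin{proof}
It suffices to find $0<k\leq n$ with $t_*^k\in A$. In the pure case use Lemma \ref{flat}. Otherwise let $k$ be the size of the largest cluster with $\theta_\ft\geq1$. By Lemma \ref{deep}(a), $k(\theta_*-1)<2\leq a_*$, and $k\theta_e<a_*$ for $e\neq*$. Together with \eqref{gap}, these are the conditions of Lemma \ref{desc}(a) for $t_*^k$.
\end{proof}

\begin{lemma}\label{onepair}
Let $e$ be a singular point of a pure step, and put $k=|\ft_0|$. Assume that $z\in B$, or that $z$ is an element of $B[1/\tau]$ times a rational power of $\tau$, where the prime $\tau$ has a power in $A$ and has no positive cluster. Then $o_e(z_1-z_\epsilon)=k$ for all inertia conjugates $\epsilon\notin\ft_0$.
\end{lemma}

\begin{proof}
Assume $k<n_e$. The orders in question are positive multiples of $k$, so $o_e(T_{\ft_0})>kn_e$. Take $u=t_e^k$, and $\beta<1/n_e$ slightly larger than $k/o_e(T_{\ft_0})=\deg u/nd$.

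Off $\tau=0$, the surface $\Spec A[z]$ is smooth along every orbit other than $e$, and by (S1) distinct points of a fiber have distinct $z$. So, locally on the base, $u$ is a polynomial in $z$ with regular coefficients plus a remainder supported near $e$. We may choose this remainder to agree with $u$ to high order at $e$. In the proof of Proposition \ref{basic}, the polynomial contributes a bounded functional, namely an integral over a fixed large circle. The remainder satisfies $o_e(\osc_\ft)\geq\beta o_e(T_\ft)$, since $\theta_e=1$. The same inequality holds for $u$ at $\tau$. As in Lemma \ref{desc}, we conclude that $u=Q(z)$ with $Q\in(\Frac A)[z]$ and $\deg Q<n/n_e$.

Suppose that $Q$ has a pole along the prime below $e$. Clearing it gives a non-zero polynomial that vanishes on the scheme-theoretic fiber over a general point of this prime. The fiber has length $n$. It embeds in the $z$-line away from the orbit $e$, and its points on that orbit have length $n_e$. So $\deg Q\geq n/n_e$, a contradiction.

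Thus the plane branch $(s^{n_e},z(s))$ carries a function of order $k<n_e$. Therefore $z(s)-z(0)$ has order $k$.
\end{proof}

\begin{para}\label{tower}\textbf{Towers.}
Let $\bar w$ be the boundary point of a closed disc over a finite extension of $\C((x))$. The directions into the disc are called \emph{finite}. Let $g$ be a monic polynomial with coefficients analytic on the disc. We also allow $\bar w=w_0$ and $g=f$, and then all directions are finite.

Let $\fp_1\supset\dots\supset\fp_{h+1}$ be consecutive clusters of roots of $g$, starting with the set of all roots. Assume that for $l\leq h$ the $n_l$ children of $\fp_l$ are conjugate. Let $q_l$ be the approximate root of $g$ of order $|\fp_l|$, that is, the polynomial part of $g^{1/|\fp_l|}$. Let $\zeta_l$ be its initial form at a root in $\fp_{h+1}$. Let $R_0$ be the graded ring of forms at $\bar w$ which are regular in the finite directions, and put $R_l=R_{l-1}[\zeta_l]$. We use two standard facts, cf.\ \cite{AM}.
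\begin{itemize}
\item[(a)] $\zeta_l$ is the initial form of $G_l^{1/|\fp_l|}(z-\bar z_l)$. Here $\bar z_l$ is the mean of $\fp_l$, and $G_l$ is the product of the differences to the roots outside $\fp_l$.
\item[(b)] The minimal polynomial of $\zeta_l$ over $\Frac R_{l-1}$ has degree $n_l$ and coefficients in $R_{l-1}$.
\end{itemize}
For (a), subtract from $g^{1/|\fp_l|}$ its principal parts at the conjugates of $\fp_l$; near $\fp_l$ the other principal parts are of higher value. For (b), expand $q_{l+1}-q_l^{n_l}$ in the monomials $\prod_{i\leq l}q_i^{k_i}$ with $k_i<n_i$. Their initial forms are linearly independent, and $q_{l+1}$ has higher value than $q_l^{n_l}$.

Consequently $R_l$ is free over $R_{l-1}$, the discriminant of $\zeta_l$ lies in $R_{l-1}$, and $\theta_\ft\geq0$ in all finite directions.
\end{para}

\section{Regions and potentials}\label{s:reg}

A \emph{threshold} is a function $\rho(v)=\lambda\min\{v(u),v(u')\}>0$ on $\cX$, where $u,u'$ are virtual functions without poles or common zeros. Let $\Omega(\rho)$ be the set of clusters $\fs$, at all points $w$, with $N(\fs)>\rho(v_i)$ for some $i\in\fs$. We call $\rho$ \emph{admissible} if $\rho(v_i)$ is independent of $i\in\fs$ for every $\fs\in\Omega(\rho)$. Positive constants are admissible thresholds.

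\begin{lemma}[Connectedness]\label{conn}
Let $\rho$ be admissible. Suppose that the clusters in $\Omega(\rho)$ carry equivalence relations which are compatible with inclusions and locally constant in $w$. Suppose also that roots which coincide along a curve are equivalent near the corresponding end. Then each cluster in $\Omega(\rho)$ is a single class.
\end{lemma}

\begin{proof}
Otherwise choose a cluster $\fp$ with several classes. Choose it so that $N/\rho$ is maximal, then so that $N$ is maximal, and then so that $\bar w$ is nearest to $w_0$. Each child of $\fp$ is a single class. Apply Proposition \ref{basic} to the indicator function of one class, with a small $\beta$. It gives
\[
\sum_c\max_\ft\slo_cT_\ft\geq0,
\]
where $\ft$ runs over subclusters with several classes. By the first choice each term is at most $\slo_c\rho$, and $\sum\slo_c\rho\leq0$. So each term equals $\slo_c\rho$. By the other two choices it is at most $\slo_c\fm$, and it is strictly smaller in a direction toward $w_0$. Hence the sum is negative, whether or not $\bar w=w_0$. This is a contradiction.
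\end{proof}

\begin{lemma}[Regions]\label{reg}
Let $\fs$ be a cluster at a divisorial point. All directions from $S(\fs)$ into one component of $\cX\setminus S(\fs)$ have the same image $c\in C_\fs$. Let $\cX_c$ be the union of the components with image $c$. If $\rho$ is admissible and $\fs$ is maximal in $\Omega(\rho)$, then no cluster in $\Omega(\rho)$ meets both $\cX_c$ and its complement.
\end{lemma}

\begin{proof}
There is always a constant $\rho$ for which $\fs$ is maximal in $\Omega(\rho)$. Fix $c$. Since $\cX$ is a tree, there is an integer valued function $\omega$ which jumps by $1$ along each direction from $S(\fs)$ with image $c$, and is otherwise locally constant. The roots of a cluster in $\Omega(\rho)$ make these jumps simultaneously. So Lemma \ref{conn} applies to the relation $\omega(v_i)=\omega(v_j)$. It shows that $\omega$ is constant on all clusters in $\Omega(\rho)$, in particular on $S(\fs)$. Thus $\omega$ is the indicator function of $\cX_c$, up to an additive constant.
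\end{proof}

We call $\cX_c$ the \emph{region} of $c$. The roots of any cluster along a direction also define a jump function $\omega$. By moving to a nearby divisorial point, we see that it takes only two values.

\begin{lemma}\label{far}
Let $u$ be a unit on $\cX_c$ whose boundary values all equal $\deg u>0$. Let $h$ be a function on $\C^2$ that defines a generic curvette of $\bar w$. Then $\slo_cu\leq\slo_ch$, and $v(u)<\deg u$ for every $v\in\cX_c$ over $\bar w$.
\end{lemma}

\begin{proof}
A component which contains a point over $\bar w$ contains a zero of $h$. Apply Lemma \ref{min}.
\end{proof}

\begin{lemma}[Potentials]\label{pot}
Let $\ft$ be a subcluster along a direction. Let $\omega:\cX\to\Z$ jump only along the directions defined by the roots of $\ft$. Assume that the jump is constant on each child of $\ft$, and that the sum of the jumps over the roots of $\ft$ is zero. Then the initial forms of
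\[
\psi(v_i)=\prod_{j\neq i}(z_i-z_j)^{\omega(v_j)}
\]
define a unit on $\{\omega=0\}$. Across those directions of $\ft$ where the jump is zero, one has to adjust $\psi$ by constant factors.
\end{lemma}

\begin{proof}
Roots which coincide along a curve have the same $\omega$ near its end, so $\psi$ has no zeros or poles. When the exponents jump by $b_j$, $\psi$ is multiplied by $\prod_{j\in\ft}(z_i-z_j)^{b_j}$ and by the analogous products over the conjugates of $\ft$. Since $\sum b_j=0$, such a product has monomial $1$ if $i\notin\ft$. It has a constant monomial if $i$ lies in a child with zero jump.
\end{proof}

\begin{corollary}\label{two}
Divide the children of $\ft$ into two non-empty families, stable under conjugation. Let $U_1,U_2\subset\cX$ be disjoint sets whose indicator functions jump exactly along the directions of these families, all with the same sign. Then there are units $\psi_k$ on $U_k$ of positive degree whose monomials satisfy $\psi_1\psi_2=T_\ft^{|\ft|}$, up to a constant. Here $|\ft|$ is the number of roots in $\ft$.
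\end{corollary}

\begin{proof}
Let $m_1,m_2$ be the numbers of roots in the two families. Apply Lemma \ref{pot} to $\omega=m_2(1-1_{U_1})+m_11_{U_2}$ and to $|\ft|-\omega$.
\end{proof}

\begin{corollary}[Balance]\label{bal}
Let all children of $\fp$ be conjugate to $\fs$, and consider a fiber of $C_\fs\to C_\fp$ with at least two points. Assume that each of their regions carries a unit with equal positive boundary values. Assume that $\slo T_\ft$ is at most the slopes of these units whenever $\ft$ meets several regions, at all roots of $\ft$. Then all the units have the same slope. The first subcluster whose children are not all conjugate has this slope as well.
\end{corollary}

\begin{proof}
Apply Corollary \ref{two} to that subcluster, with unions of regions as $U_1,U_2$. By Lemma \ref{min}, $\psi_k$ has the same slope as the given units on $U_k$. So $\slo T_\ft$ is a proper convex combination of two numbers, neither of which is smaller than it.
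\end{proof}

\section{The Rees valuation. Proof of Theorem C}\label{s:C}

\begin{para}\textbf{Framed and good clusters.}
A cluster $\fs$ at a divisorial point is \emph{framed} if $\gr_\fs$ is the group of homogeneous fractions of a frame $B$, and each prime $t_{c'}$ extends to a unit on every region $\cX_c$ with $c\neq c'$. Singletons are framed. Let $\sigma_c$ be the generator of positive degree of the monomials with $o_c=0$. It extends to a unit on $\cX_c$, and $\deg\sigma_c\leq\deg t_{c'}$ for $c'\neq c$. Put
\[
\rho_\fs=1\ \text{ on }S(\fs),\qquad\rho_\fs(v)=v(\sigma_c)/\deg\sigma_c\ \text{ on }\cX_c .
\]
This is a threshold, defined by the extensions of two generic primes.

We call $c$ \emph{heavy} if $\cX_c$ contains an $\cL$-node, and \emph{light} otherwise. Let $\ell$ be a generic linear form in $x,y$. By Lemma \ref{min}, its initial form lies in $B$, has degree $1$, and vanishes at all heavy points. Its only other zeros are generic points, and these occur exactly when $\bar w=w_0$. On a light region, $\sigma_c$ is a root of a linear form.

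Extend $\sigma_c$ by zero outside $\cX_c$. A cluster is \emph{$c$-mixed} if $\sigma_c$ is not constant on it. Its \emph{ratio} is $N/\min\rho_\fs(v_i)$, where the minimum is taken over its roots in $\cX_c$. Let $\lambda_c$ be the supremum of these ratios. Let $\fp$ be the parent of $\fs$. For almost all $c$ we have $\lambda_c\leq N(\fp)$, because the ratios are constant along generic directions. If this holds for all $c$, we call $\fp$ \emph{good}, and we call $N(\fp)\rho_\fs$ its threshold.
\end{para}

\begin{lemma}\label{good}
Let $\fp$ be good. Then its children are conjugate to $\fs$, and they define a step $A\subset B$ with $d=N(\fp)/|\fp|$. The cluster $\fp$ is framed by $A$, with $S(\fp)=S(\fs)$ and $\rho_\fp=\rho_\fs$. If $\bar w\neq w_0$, then $d>1$.
\end{lemma}

\begin{proof}
By Lemma \ref{far}, a root of $\fp$ in some $\cX_c$ would make $\fp$ a $c$-mixed cluster of ratio greater than $N(\fp)$. So the children are conjugate.

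A subcluster with $\slo T_\ft>\slo\sigma_c$ at one of its roots is not mixed. So Corollary \ref{bal} applies, and the units in each fiber have equal slopes. This means that $B$ is finite over the subring $A$ generated by $B\cap\gr_\fp$. We divide the exponents in $T_\ft$ by $|\fs|$. A positive cluster lies in one region and fixes $\sigma_c$, which is (S1). Condition (S2) is Lemma \ref{min} applied to the derivatives of $f$ with respect to $z$. Indeed, the derivative whose order is the number of roots in a cluster has, as its monomial, the product of the differences to the roots outside it. By Lemma \ref{desc}, $A$ is a frame.

If $\bar w\neq w_0$, the residues of $z_i/\ell$ are constants, and conjugate roots have equal residues. So the depth of $\fp$ exceeds $1$, and hence $d>1$.
\end{proof}

Suppose that $\lambda_c>N(\fp)$. The $c$-mixed clusters of ratio close to $\lambda_c$ form a compact set. Indeed, as the minimizing root approaches $S(\fs)$, the ratio of a mixed cluster tends to a limit at most $N(\fp)$. So we can choose a $c$-mixed cluster $\fp'$ of ratio $\lambda_c$, with $N(\fp')$ maximal, and then nearest to $w_0$.

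Let $k$ be the least value of $\sigma_c$ on $\fp'$. On a child where this value is attained, $\sigma_c$ is constant. Let $u_a$ be its initial form there, and put $u_a=0$ on the other children. Put $\beta=k/N(\fp')$. A subcluster $\ft$ of $\fp'$ along some direction is \emph{bad} if
\begin{equation}\label{bad}
\min_{a\in\ft}\ord u_a<\ord\osc_\ft u\leq\beta\ord T_\ft .
\end{equation}

\begin{lemma}\label{exist}
Assume $\lambda_c>N(\fp)$ and $\deg\sigma_c\leq1$. Then $\fp'$ has a bad subcluster $\ft$. Moreover, neither of the following can hold.
\begin{itemize}
\item[(1)] The quotients $u_a/u_b$ with $a,b\in\ft$ are constants.
\item[(2)] On $\ft$, a power of $u_a$ is a common factor times $\prod_{b\notin\ft}(z_a-z_b)^{\omega_b}$; and $\slo T_{\ft'}\leq\slo u_a$ for each subcluster $\ft'\supset\ft$ that contains some $b$ with $\omega_b\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\beta<\deg\sigma_c/N(\fp)\leq1/m$. Suppose that there is no bad subcluster. If the first inequality of \eqref{bad} fails for a subcluster with non-zero oscillation, this subcluster is $c$-mixed. So $\ord\osc_\ft u\geq\beta\ord T_\ft$ always holds, and equality occurs only for mixed subclusters of ratio $\lambda_c$. For those, $\slo T_\ft\leq\slo\fm$, with strict inequality toward $w_0$. Replace $\beta$ by $\beta+\varepsilon$ with $\varepsilon>0$ small. Then $\delta\geq-\varepsilon N(\fp')\slo\fm$ in every direction, strictly toward $w_0$. So the sum of the $\delta$'s is positive, contrary to Proposition \ref{basic}.

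Let $\ft$ be bad. In case (1) its oscillation would be zero. In case (2), take the smallest $\ft'$ of the stated kind; if there is none, we are in case (1). Put $\kappa=\ord(r_\ft/r_{\ft'})>0$. Then $\ord\osc_\ft u\geq\ord u_a+\kappa$, while $\beta\ord T_\ft\leq\ord u_a+\beta m\kappa$. This contradicts \eqref{bad}.
\end{proof}

The next proposition says that a failure to be good is always caused by another good cluster.

\begin{proposition}\label{jump}
Let $\fs$ be a singleton or a good cluster, with $\deg\sigma_c\leq1$ for all $c$. Assume that its parent $\fp$ is not good. Then there are a heavy point $c$, a good cluster $\fp'$ with a child $\fs'$, and a point $e\in C_{\fs'}$, such that $S(\fs')\subset\cX_c$, $S(\fs)\subset\cX_e$, and:
\begin{itemize}
\item[(a)] $e$ is not alone in its fiber over $C_{\fp'}$;
\item[(b)] if $\fs$ is good, the threshold of $\fp'$ is at most that of $\fs$, and differs from it;
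\item[(c)] $\sigma_e$ is constant on $\fs$, and $v(\sigma_c)\geq\deg\sigma_e$ for $v\in S(\fs')$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $c$ with $\lambda=\lambda_c$ maximal. Take $\fp'$ and a bad $\ft$ as in Lemma \ref{exist}. By (1), $c$ is heavy. The threshold $\lambda\rho_\fs$ is admissible, and $\sigma_c$ is constant on the clusters of $\Omega=\Omega(\lambda\rho_\fs)$. If $\fs$ is good, then $\lambda\leq N(\fs)$, so its children lie in $\Omega$.

Let $\fs'$ be any child of $\fp'$ with $u_a\neq0$. It is maximal in $\Omega$. By Lemma \ref{reg}, $S(\fs)$ lies in a single region $\cX_e$ of $\fs'$. We call $e$ the \emph{root point} of $C_{\fs'}$ and the other points \emph{far}. The complement of $\cX_e$ lies in $\cX_c$. By Lemma \ref{far}, the far regions contain no root of $\fp'$.

\emph{Step 1. A subcluster with $\slo T>\slo u_a$ for some $u_a\neq0$ involves only one point of one curve $C_{\fs'}$.}
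Such a subcluster lies in $\Omega$, so $\sigma_c$ is constant on it. With $h$ as in Lemma \ref{far}, we have $\slo\sigma_c\leq\slo h$ at far points. By \eqref{sum}, $\slo\sigma_c>\slo h$ at root points. So the points involved are all far, or all root points. In the first case their regions are disjoint. In the second case the complements of their regions are disjoint. In both cases $\sigma_c$ is a unit on these sets. Suppose that several points are involved, and descend to the first subcluster whose children are not all conjugate. Corollary \ref{two} and Lemma \ref{min} give $\slo T=\slo\sigma_c$ for it, a contradiction.

From now on $\fs'$ is the child, up to conjugation, which is involved in the bad subcluster $\ft$. Roots of $\fp'$ outside the conjugates of $\fs'$ are called \emph{foreign}.

\emph{Step 2. Statement \textup{(a)} holds, and $\cX_e$ carries a unit of positive degree which is constant on the clusters of $\Omega$.}
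Suppose first that along the direction $e$ all roots of $\fp'$ belong to $e$. Then there are no foreign roots. By Step 1 and Corollary \ref{bal}, the $u_a$ have equal orders in every direction. So their quotients are constant, contrary to Lemma \ref{exist}.

Thus along $e$ there is a smallest subcluster $\fq$ that contains a root of $e$ together with other roots. Its children which meet $e$ belong entirely to $e$. Apply Lemma \ref{reg} to one of them at a nearby point, with a constant threshold. It shows that each other child is entirely foreign or contains no foreign root. Let $m_e$ be the number of roots of $e$ in $\fq$.

Suppose that $\fq$ has $m'>0$ foreign roots. Let $\omega'$ be the jump function of these roots together with the roots of $e$, normalized to vanish on $S(\fs')$. It vanishes outside $\cX_e$. On $\cX_e$ it agrees with the jump function of $\fq$, so $\omega'\leq1$. Hence
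\[
\omega=(m_e+m')1_{\cX_e}-m_e\omega'
\]
vanishes outside $\cX_e$ and is positive on $\cX_e$. By Lemmas \ref{pot} and \ref{min}, its potential and $\sigma_c$ have proportional orders at all far points. So they have a common power on $C_{\fs'}$. By Step 1 this is case (2) of Lemma \ref{exist}, which is impossible.

So $\fq$ has no foreign roots, and (a) follows. Let $\omega'$ now be the jump function of $\fq$. Then
\[
\omega=|\fq|(1-1_{\cX_e})-m_e(1-\omega')
\]
vanishes on $\cX_e$ and is positive elsewhere. Its potential $\psi$ is a unit on $\cX_e$. It is constant on the clusters of $\Omega$, since none of them meets both $\cX_e$ and its complement.

\emph{Step 3. The cluster $\fs'$ is framed.}
Each region of $\fs'$ now carries a unit, $\sigma_c$ or $\psi$, which is constant on the clusters of $\Omega$. Let $o_{c'}$ be the primitive linear form on $\Lambda_{c'}$ which kills this unit and is positive on a local parameter. The initial form of $\sigma_c$ has divisor a positive multiple of $e$, by Lemma \ref{min} applied to the functions that define $\rho_\fs$. Since $C_{\fs'}$ is rational, every point has a principal multiple.

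Let $h\in\gr_{\fs'}$ have divisor $n\cdot c'$. Raising $h$ to a power, we may assume that its monomial at each point is a power of the given unit, times an $n$-th power at $c'$. By Lemma \ref{virt}(c), $h$ and these powers of units have $n$-th roots on $S(\fs')$ and on the regions. Since $\cX$ is a tree, the roots can be chosen compatibly. On a cluster of $\Omega$ their initial forms differ by roots of unity. By Lemma \ref{conn} they are equal. So $h^{1/n}\in\gr_{\fs'}$, and it extends to the other regions. This is the required prime $t_{c'}$.

\emph{Step 4. The cluster $\fp'$ is good.}
At a far point, $\sigma_{c'}$ is a root of $\sigma_c$, so its degree is at most $1$. The initial form of $\ell$ is not a power of $t_e$, since otherwise (1) would hold. So $\deg\sigma_e\leq1$ as well. If $\fp'$ were not good, Lemma \ref{exist} would apply to $\fs'$ and some point $c'$. If $c'$ is far, the resulting cluster lies in $\Omega$, and we are in case (1). If $c'=e$, then $\sigma_e$ is a root of $\psi$, and we are in case (2), because the subclusters $\ft'$ there are $e$-mixed. Both cases are impossible.

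\emph{Step 5. Statements \textup{(b)} and \textup{(c)}.}
The threshold of $\fp'$ equals $\lambda\rho_\fs$ outside $\cX_e$. By Lemma \ref{min} it is at most $\lambda\rho_\fs$ on $\cX_e$, with strict inequality on $S(\fs)$. This gives (b). It also shows that $\fs$ is not $e$-mixed, that is, $\sigma_e$ is constant on $\fs$.

In the step of $\fp'$, the initial form $u$ of $\sigma_c$ is a power of $t_e$, and $\deg u<d$. Since $\deg\sigma_e\leq\alpha$, it remains to show $\deg u\geq\alpha$. Let $e'$ be the point involved in $\ft$. By \eqref{gap} and \eqref{bad},
\[
o_{e'}(u)\deg t_{e'}+\alpha\leq\theta_{e'}\deg u .
\]
This suffices if $e'=e$, because $\theta_e<2$. It also suffices if $e'$ is not deep. In the remaining case $e$ is not deep. By (a) and Lemma \ref{deep}(b) it is not orbifold, so $\deg u\geq\deg t_e=\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Call a good cluster a \emph{fold} if some heavy point on the curve of its child is not alone in its fiber. Start with a singleton at an $\cL$-node and pass to its ancestors. Over $w_0$ we always have $\deg\sigma_c\leq1$. If all ancestors are good, the $\cL$-node is unique by Lemma \ref{good}. Otherwise Proposition \ref{jump} gives a fold. So it suffices to show that there are no folds.

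Consider the subtree of $\cV(\C^2)$ spanned by $w_0$ and the discriminant. Suppose that $\bar w$ is neither $w_0$ nor a branch point of it. Then the curves over $\bar w$ are totally ramified over the directions of the subtree, and all other regions are light. So there are only finitely many folds. Suppose that $\fp$ is a fold with minimal threshold.

\emph{Step 1. We have $\bar w\neq w_0$, and $C_\fp$ has exactly one heavy point.}
As long as $\bar w=w_0$ or there are two heavy points, $\deg\sigma_c\leq1$ for all $c$. Then the parent is good, for otherwise Proposition \ref{jump} gives a smaller fold. This parent is not a fold either, so it has the same number of heavy points. We would reach the cluster of all roots. But that cluster has one heavy point if $\bar w\neq w_0$, and none if $\bar w=w_0$.

Let $\tau$ be the heavy prime. The initial form of $\ell$ is a power of $\tau$, so $\deg\tau\leq1$. A light region contains no point over $\bar w$, since such a point could be joined to an $\cL$-node inside the region. So the light regions lie over the finite directions at $\bar w$. Hence the factor $g$ of $f$ which belongs to $S(\fp)$ has coefficients analytic on the closed disc bounded by $\bar w$, and $f/g$ is a unit on the light regions. Thus \ref{tower} applies to $g$.

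\emph{Step 2. The step $A\subset B$ of $\fp$ is $\C[t_*^n,p]\subset\C[t_*,p]$.}
In $B$ the element $\tau$ has at least two prime factors. One of them is not deep, and by Lemma \ref{deep}(b) it is not orbifold. So $\alpha<1<d$, and the step is special. Also $n\deg t_*\leq\deg\tau<d$. By Lemma \ref{kummer}, it remains to show that the step is pure when $a_*=1$.

At light points this follows from \ref{tower}. Over $\tau$ it follows from Corollary \ref{bal}, unless the $k\geq2$ children of the largest cluster are all conjugate. Since $a_*=1$, the unit at each point over $\tau$ is $p$, which lies in $A$. So these children are permuted transitively by inertia. Hence $k$ divides all ramification indices over $\tau$, and $\tau=\tau_1^k$ in $B$. A positive cluster over $\tau$ lies in one child, so it fixes $\tau_1$. Positive clusters at other points fix $\tau_1$ too. By Lemma \ref{desc}(b), $\tau_1\in A$, which is absurd.

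\emph{Step 3. The ancestors of $\fp$.}
Call a light point \emph{marked} if it is orbifold, or if a power of its prime lies in the corresponding ring $R_l$ of \ref{tower}. The second property passes to images by taking norms. We claim that every cluster $\fq\supseteq\fp$ is good, that its heavy prime $\tau$ is not orbifold, and that $C_\fq$ has two marked points. For $\fq=\fp$ the marked points are $p$ and $t_*^n$, the latter by the discriminant, and $\tau$ is a third point.

Assume the claim for $\fq$. Then $\alpha=\deg\tau\leq1$. Suppose that the parent of $\fq$ is not good, and apply Proposition \ref{jump}. There $c$ is the point $\tau$, and $e$ is light by the minimality of $\fp$. So $\sigma_e$ is a root of $\ell$, and its value is constant on $\cX_e$. Being constant on $\fq$, it is a power of $\tau$ there. Hence $\deg\sigma_e\geq\deg\tau\geq\deg\sigma_c$. But $v(\sigma_c)<\deg\sigma_c$ on $\cX_c$ by Lemma \ref{min}. This contradicts Proposition \ref{jump}(c).

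So the parent is good, and Lemma \ref{deep}(c) applies to its step. Note that a power of $\tau$ lies in the smaller ring. There are three cases.
\begin{itemize}
\item The pencil descends. Then the curve is unchanged, and $\tau$ is not deep and stays non-orbifold. The deep point becomes marked by the discriminant, and the other marked points stay marked.
\item The step is special with $t_*=\tau$. Then the new frame is $\C[\tau^n,p]$, in which $\tau^n$ is not orbifold and $p$ is. An old marked point other than $p$ is not orbifold, so its image is a second marked point.
\item The step is special with $p=\tau$. Take a marked prime $u\neq t_*$. It is a member of the pencil, and a power of it is a polynomial in $\zeta_l$ with coefficients regular at $*$. So $o_*(\osc_\ft u)\geq o_*(T_\ft)/n$ for the clusters at $*$. By Lemma \ref{desc}(a), $u$ descends. This contradicts Lemma \ref{deep}(c)(ii).
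\end{itemize}
The claim is proved.

Apply the claim to the cluster of all roots. Its unit $\sigma_c$ in the heavy direction is, by Lemma \ref{virt}(b) for $\C^2$, a unit on the side of $\bar w$ that contains $w_0$. We get $w_0(\sigma_c)<\deg\sigma_c\leq1$. But $w_0(\sigma_c)$ is a positive integer. So there are no folds.
\end{proof}

\section{The vertical monodromy. Proof of Theorem B}\label{s:B}

\begin{para}\textbf{Charts.}
Let $v_0$ be the unique $\cL$-node. Let $e$ be a direction which points away from $v_0$, such that the component $D$ entered by $e$ contains a branch of $\Sigma$. Then $x$ is a unit on $D$, and $D$ is an analytic curve over $\C((x))$ with one end. By Lemma \ref{virt}(b), the lattice $\Lambda$ at this end has the basis $s=t_e$, $\tau=\sigma_e$. Here $\tau$ is a root of $x$.

A \emph{chart} on $D$ consists of a field $\C((\tau^j))\supset\C((x))$ and two functions $\eta,\xi$. We require that $\eta$ maps $D$ finitely onto an open disc over this field, and that $\xi$ generates the structure sheaf of $V_f$ over the disc. The pair $(y,z)$ gives a chart. We will change charts only by enlarging the field, by subtracting from $\xi$ the mean of its conjugates, and by exchanging $\eta$ and $\xi$.

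Let $g$ be the minimal polynomial of $\xi$, with roots $\xi_1=\xi,\xi_2,\dots$. Define $f_\xi$ by
\[
dx\wedge d\eta/f_\xi=dx\wedge dy/f_z .
\]
By adjunction, $f_\xi$ is a unit on $D$ times $g'(\xi)$. Along the end, the clusters of roots of $g$ that contain $\xi_1$ form a chain $\fp_1\supset\dots\supset\fp_h\supset\{1\}$. We call its members the \emph{levels}. They correspond to lattices $\Lambda_0\subset\dots\subset\Lambda_h=\Lambda$. With $r_l$ the largest difference in $\fp_l$, put
\begin{equation}\label{Tl}
T_l=f_\xi\,r_l\prod_{i\in\fp_l\setminus1}\frac{r_l}{\xi_1-\xi_i}\ \in\Lambda .
\end{equation}
The chart is \emph{split} if each $\Lambda_l$ has the form $\langle s^{i_l},\tau^{j_l}\rangle$, and each level is of one of two types.
\begin{itemize}
\item \emph{Type $s$}: $j_l=j_{l-1}$, and $T_l$ is a positive power of $s$.
\item \emph{Type $\tau$}: $i_l=i_{l-1}$, and $T_l$ is a positive power of $\tau$.
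\end{itemize}
\end{para}

\begin{para}\label{stepsv}\textbf{The steps at a point.}
Let $v=v_0$ and $g=f$. Alternatively, let $v$ be a divisorial point on a path from $v_0$ to $\Sigma$, with a split chart just before $v$. In the second case let $\infty$ be the direction back to $v_0$, whose prime is $\tau$. All roots of $g$ belong to $v$. Their clusters at $v$ give finite extensions $B_0\subset B_1\subset\dots\subset B_h=B_v$. We claim that these are pure steps.

In a finite direction, $\theta_\ft\geq0$ by \ref{tower}. Over an algebraic closure of $\C((x))$, the curve over a residue disc splits into one component for each inertia orbit of roots. The factor of $g$ that belongs to one component is a unit on the others. Suppose that the children of $\ft$ form two non-empty inertia-stable families. Write $g=g_1g_2g_3$, where $g_1,g_2$ belong to these families. On the disc of $\ft$, each factor has the same order as at some root of $\ft$ where it is a unit. So $\theta_\ft=0$, and (S1) follows.

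At $\infty$, the clusters of one step are levels of the chart with equal $v(T_l)$. So there is at most one of type $s$, which has $\theta=0$. It is followed by at most one of type $\tau$, which has $\theta=1$ and consists of inertia conjugates.

By Lemma \ref{desc} and descending induction, all $B_l$ are frames, and the claim holds. Since heights increase along the chain, the numbers $d$ and $n$ of these steps satisfy
\begin{equation}\label{grow}
d_{l+1}>n_ld_l .
\end{equation}
\end{para}

\begin{proposition}\label{prop}
Let $e$ be a direction at $v$ which leads away from $v_0$ to a branch of $\Sigma$. Then the component entered by $e$ has a split chart whose first level is of type $s$. Its last level is of type $s$ only if $e$ is the deep point of the last step at $v$.
\end{proposition}

\begin{proof}
Let $t_l\in B_l$ be the prime below $t_e$. Let $l_0$ be the first step which is ramified at $e$. It exists, for otherwise $V_f$ would be smooth on the component. Since $t_{l_0}$ divides $\Delta$ in this step, \eqref{grow} gives $\deg t_l\leq\deg t_{l-1}<d_l$ for $l>l_0$. By Lemmas \ref{deep}, \ref{flat} and \ref{kummer}, each step $l>l_0$ is of one of three kinds.
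\begin{itemize}
\item[(I)] The point $e$ is singular, it has exactly one positive cluster, and $t_{l-1}$ is a power of $t_l$.
\item[(II)] $t_l=t_{l-1}$.
\item[(III)] The step is $\C[t_*^n,p]\subset\C[t_*,p]$, with $p$ orbifold in $B_{l-1}$ and $t_l\neq t_*,p$.
\end{itemize}
Steps of kinds (II) and (III) are unramified at $e$.

\emph{Step 1. Kind \textup{(III)} does not occur after a step in which $e$ is singular.}
Suppose that it first does so at $l$. Let $l'<l$ be the last step before $l$ in which $e$ is singular. The steps in between are of kind (II). So the derivative $\partial=\partial_e$ of step $l'$ lifts to a non-zero tangent vector of $\Spec B_{l-1}$. It kills $B_{l'-1}$ and $\zeta_{l'}$. It kills the later $\zeta$'s too, because at $e$ they are simple roots of their minimal polynomials. So it kills $R_{l-1}$. In particular it kills $x$ and the discriminant of $\zeta_l$, and therefore $t_*^n$. We show that it also kills $p$, which is a contradiction.

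This is clear if $p$ is the prime at $\infty$. If $p\in B_{l'}$, it follows from Lemma \ref{flat}, because $\deg p<\deg t_{l'}$. Otherwise $p\in B_{l''}\setminus B_{l''-1}$ with $l'<l''<l$. The ring $B_{l''}$ contains $p$ and $t_{l-1}$, hence the pencil of $B_{l-1}$. So $p$ is orbifold in it, and by Lemma \ref{deep}(b) it is deep.

If step $l''$ is special, the prime other than $p$ with a power in $B_{l''-1}$ is $t_{l-1}$. Then there is no prime at $\infty$, so $v=v_0$. At $v_0$ every prime divides a linear form and so has degree at most $1<d_{l''}$. Hence Lemma \ref{kummer} applies. So step $l''$ is ramified only at $p$, whether it is special or not. Its discriminant shows that $\partial p=0$.

\emph{Step 2. The inner levels.}
Let $l_1$ be the first step in which $e$ is singular. Let $\fq$ be the smallest cluster at $e$ in that step, regarded as a set of roots of $g$. If there is no such step, put $\fq=\{1\}$. By Step 1, the later steps are of kind (I) or (II). So all roots in $\fq$ belong to the direction $e$.

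Let $s,\tau$ now denote the basis of $\Lambda_e$. For $l\geq l_1$, the lattice of $B_l$ at $e$ is generated by $t_l$, which is a power of $s$, and by a power of $\tau$. A positive cluster inside $\fq$ has $\theta=1$ by Lemma \ref{flat}, and consists of inertia conjugates. So it is a level of type $s$. The other clusters inside $\fq$ have $\theta=0$ and are of type $\tau$. Let $\langle s^i,\tau^j\rangle$ be the lattice fixed by $\fq$.

\emph{Step 3. The outer levels.}
Restrict the chart to the new component, and enlarge the field to $\C((\tau^j))$. The roots of the new $g$ are the inertia conjugates of the roots in $\fq$. If these all lie in $\fq$, the chart is split.

Otherwise the conjugates of $\fq$ come from step $l_0$, and their differences have the same order at $e$ as $s^i$. This follows from Lemma \ref{onepair} if $l_0=l_1$; its hypothesis holds by \ref{tower}, and because a positive cluster at $\infty$ would be a second deep point. If $l_0\neq l_1$, it holds because $e$ is not singular in step $l_0$.

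Subtract from $\xi$ its mean. Then $\xi$ and $\tau^j$ generate $\langle s^i,\tau^j\rangle$. In particular $\xi$ has positive degree at the end, so it maps the component finitely onto a disc. Exchange $\eta$ and $\xi$. The new roots correspond to the characters $\chi$ of $\Lambda/\langle s^i,\tau^j\rangle$, just as the roots in $\fq$ did.

Let $\chi_\eta$ and $\chi_\xi$ be the automorphisms of the end which induce $\chi$ and fix $\eta$ and $\xi$, respectively. Then $\chi_\xi^{-1}\chi_\eta$ fixes $\tau$ and is tangent to the identity. Taylor's formula gives, for monomials,
\[
\chi_\xi\eta-\eta=-(\chi_\eta\xi-\xi)\,d\eta/d\xi .
\]
This is the inversion formula of \cite{Ab}. So all differences are multiplied by $d\eta/d\xi$, while $f_\xi$ is divided by it. By \eqref{Tl}, the levels inside $\fq$ and their $T_l$ are unchanged. Thus the new chart is split.

Finally, $\fq\neq\{1\}$, since a chart of degree one would make $V_f$ smooth on the component. So the first level is of type $s$. The last level is of type $s$ only if $e$ is singular, hence deep, in the last step.
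\end{proof}

\begin{proof}[Proof of Theorem B]
Follow the path from $v_0$ to a branch of $\Sigma$. For a given chart, the monomials at the end change at only finitely many points of the path. An exchange of $\eta$ and $\xi$ lowers the degree of the chart. So Proposition \ref{prop} gives split charts along the whole path.

On the last segment, $v(s)\to\infty$ while $v(\tau)$ is constant. The values $v(T_l)$ increase with $l$, and the first level is of type $s$. So all levels there are of type $s$.

Suppose that the last level is of type $\tau$ somewhere on the path. At the next point, $\infty$ is then the deep point of the last step, so the last level is again of type $\tau$. This would persist to the last segment, which is impossible. So at every point the path leaves through the deep point of the last step. By Lemma \ref{deep}(a) this point is unique. Hence the paths to two branches cannot separate, and $\Sigma$ is irreducible.

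Consider the last chart, of degree $k$. Its functions were built from holomorphic ones by taking means along finite holomorphic maps. So $(\tau,\eta,\xi)$ are holomorphic coordinates on $\C^3$ near a punctured disc in $\Sigma$, and $\tau$ is a uniformizer of $\Sigma$. We have $f=Ug$ with $U$ invertible there. Translate $\eta$ and $\xi$ so that they vanish on $\Sigma$. After multiplying $\eta$ by a power of $\tau$, the surface is parametrized by
\[
\eta=\tilde s^{\,k},\qquad\xi=\sum_ic_i(\tau)\,\tilde s^{\,i},
\]
where $\tilde s$ has the monomial $s$. The levels correspond to the characteristic exponents $i_1<\dots<i_h$, and $r_l=c_{i_l}\tilde s^{\,i_l}$ up to constants. By \eqref{Tl},
\[
T_1=Ur_1^k,\qquad T_{l+1}/T_l=(r_{l+1}/r_l)^{|\fp_{l+1}|}.
\]
All $T_l$ are powers of $s$. So all $c_{i_l}$ have the same order in $\tau$, namely $-\ord_\tau(U|_\Sigma)/k$. After multiplying $\xi$ by a power of $\tau$, the functions $U|_\Sigma$ and $c_{i_l}$ all have order zero.

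The transversal germs over a small circle $|\tau|=\varepsilon$ form a loop in the equisingular family of germs
\[
U\cdot\prod_{\epsilon^k=1}\Bigl(\xi-\sum_ic_i\epsilon^i\eta^{i/k}\Bigr)
\]
with these characteristic exponents. The parameter space of this family retracts onto the torus with coordinates $U(0),c_{i_1},\dots,c_{i_h}$. All winding numbers of the loop are zero, so it is contractible. Hence $M'_{ver}=I$, and Lemma \ref{red}(b) gives $H_1(\partial F,\Z)\cong\Z^{\mu'}$.
\end{proof}

\section{Examples. Open problems}

\begin{example}\label{ex1}
Let $f=(x^2+y^3)^5+z^7$. The normalization is the surface $x^2+y^3=s^7$, with $z=-s^5$. So $K$ is the Brieskorn sphere $\Sigma(2,3,7)$, and (H) holds. The singular locus is a cuspidal curve, and $H_1(\partial F,\Z)=\Z^{24}$.
\end{example}

\begin{example}\label{ex2}
Theorems A and B are false with rational coefficients. Let $f$ define the cone over a rational quintic with two cusps of types $(3,4)$ and $(2,7)$. Then $K$ is a lens space and $\Sigma$ has two branches. It is computed in \cite{NS} that $H_1(\partial F,\Z)=\Z/5$. Both vertical monodromies satisfy $\det(M'_{j,ver}-I)=\pm1$.
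\end{example}

\begin{example}
Theorem A is false in four variables. Take $f+w^2$ with $f$ as in Example \ref{ex2}. The vertical monodromies are unchanged. The complement of the quintic is rationally acyclic, so the Milnor monodromy of $f$ has only eigenvalues of order $5$ on reduced homology. Those of $f+w^2$ therefore have order $10$. By Siersma's criterion \cite{Si1}, the boundary is a homology sphere when $\det(M-I)=\pm1$ for the Milnor monodromy in top degree and for the vertical monodromies. So it is one here.
\end{example}

\begin{para}\textbf{Open problems.}
Is every non-isolated germ satisfying (H) topologically equivalent to a composed germ $h(g_1,g_2)$, with $h$ an irreducible plane curve germ? What is the smallest finite order of $H_1(\partial F,\Z)$ for a non-isolated germ in three variables? By Theorem A it is at least $2$, and the Whitney umbrella gives $4$.
\end{para}

\begin{thebibliography}{DDMM}
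\bibitem[Ab]{Ab} S. S. Abhyankar, Inversion and invariance of characteristic pairs, \emph{Amer. J. Math.} 89 (1967), 363--372.
\bibitem[AM]{AM} S. S. Abhyankar and T. T. Moh, Newton--Puiseux expansion and generalized Tschirnhausen transformation I, II, \emph{J. Reine Angew. Math.} 260 (1973), 47--83; 261 (1973), 29--54.
\bibitem[CHL]{CHL} W. Couwenberg, G. Heckman and E. Looijenga, Geometric structures on the complement of a projective arrangement, \emph{Publ. Math. IH\'ES} 101 (2005), 69--161.
\bibitem[DM]{DM} P. Deligne and G. D. Mostow, Monodromy of hypergeometric functions and non-lattice integral monodromy, \emph{Publ. Math. IH\'ES} 63 (1986), 5--89.
\bibitem[DDMM]{DDMM} T. Dokchitser, V. Dokchitser, C. Maistret and A. Morgan, Arithmetic of hyperelliptic curves over local fields, \emph{Math. Ann.} 385 (2023), 1213--1322.
\bibitem[Fa]{Fa} L. Fantini, Normalized Berkovich spaces and surface singularities, \emph{Trans. Amer. Math. Soc.} 370 (2018), 7815--7859.
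\bibitem[FJ]{FJ} C. Favre and M. Jonsson, \emph{The valuative tree}, Lecture Notes in Math. 1853, Springer, 2004.
\bibitem[FdB]{FdB} J. Fern\'andez de Bobadilla, A reformulation of L\^e's conjecture, \emph{Indag. Math.} 17 (2006), 345--352.
\bibitem[Gr]{Gr} P. A. Griffiths, Periods of integrals on algebraic manifolds, III, \emph{Publ. Math. IH\'ES} 38 (1970), 125--180.
\bibitem[LZ]{LZ} V. Ya. Lin and M. G. Zaidenberg, An irreducible simply connected algebraic curve in $\C^2$ is equivalent to a quasihomogeneous curve, \emph{Soviet Math. Dokl.} 28 (1983), 200--204.
\bibitem[LP]{LP} I. Luengo and A. Pichon, L\^e's conjecture for cyclic covers, in: \emph{Singularit\'es Franco-Japonaises}, S\'emin. Congr. 10, Soc. Math. France, 2005, 163--190.
\bibitem[MP]{MP} F. Michel and A. Pichon, Carrousel in family and non-isolated hypersurface singularities in $\C^3$, \emph{J. Reine Angew. Math.} 720 (2016), 1--32.
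\bibitem[MPW]{MPW} F. Michel, A. Pichon and C. Weber, The boundary of the Milnor fiber for some non-isolated singularities of complex surfaces, \emph{Osaka J. Math.} 46 (2009), 291--316.
\bibitem[NS]{NS} A. N\'emethi and \'A. Szil\'ard, \emph{Milnor fiber boundary of a non-isolated surface singularity}, Lecture Notes in Math. 2037, Springer, 2012; arXiv:0909.0354.
\bibitem[NW]{NW} W. D. Neumann and J. Wahl, Complex surface singularities with integral homology sphere links, \emph{Geom. Topol.} 9 (2005), 757--811.
\bibitem[Po]{Po} P. Portilla Cuadrado, A reduction theorem for L\^e's conjecture, arXiv:2610.10418.
\bibitem[Ra]{Ra} R. Randell, On the topology of non-isolated singularities, in: \emph{Geometric topology (Athens, Ga., 1977)}, Academic Press, 1979, 445--473.
\bibitem[Si1]{Si1} D. Siersma, Variation mappings on singularities with a $1$-dimensional critical locus, \emph{Topology} 30 (1991), 445--469.
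\bibitem[Si2]{Si2} D. Siersma, The vanishing topology of non isolated singularities, in: \emph{New developments in singularity theory (Cambridge, 2000)}, Kluwer, 2001, 447--472.
\end{thebibliography}
\end{document}
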